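\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pp}{\mathscr{P}}

\title{Extremes of smooth non-stationary Gaussian processes:\\ a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konakov, Panov and Piterbarg expanded the tail of the maximum of a smooth Gaussian process, whose variance peaks at a single point, up to an exponentially smaller remainder. We give a short proof of their theorem. A regression on the value at the peak turns the problem into one about a single normal variable and an independent random barrier. Off a rare event the barrier is monotone or convex, and the expansion is then an identity between indicators. No Rice formula is used. We also make the smoothness hypothesis precise: the proof covers $C^2$ trajectories and somewhat more, while an example shows that the bare existence of a second derivative is not enough.
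\end{abstract}

\section{Introduction}\label{intro}

Let $X(t)$, $t\in[A,B]$, be a centred Gaussian process with smooth trajectories and maximal variance $S$. This note is about the probability
\begin{equation}\label{question}
\P\Bigl\{\max_{t\in[A,B]}|X(t)|\ge u\Bigr\}
\end{equation}
at a high level $u$. Its leading term has long been known, see \citet{PP} and the monograph by \citet{Pit}. Some statistical problems need more. To build confidence bands from projection density estimates with a polynomially small coverage error, \citet{KPP} needed \eqref{question} up to a remainder $O(e^{-u^2(1+\chi)/(2S)})$ with $\chi>0$. Their main theorem gives such an expansion when the variance has one point of maximum, which may be an endpoint.

Their proof estimates the mean number of down-crossings that are followed by a new exceedance. It uses a weighted Rice formula, splits the resulting integral according to the slope at the crossing, and bounds the supremum of a conditioned second derivative. An endpoint at which the variance has non-zero slope needs a separate argument. Related expansions have been reached by other routes. \citet{DP} bound the density of the maximum by geometric means. \citet[Theorem~5]{AW08} treat interior maxima of the variance through an implicit formula for this density, which again comes from a weighted Rice formula. \citet{KTT} adapt the tube method. \citet{Cheng} allows maxima on the boundary and works with second factorial moments of the number of local maxima, under H\"older and two-point non-degeneracy conditions. The last three papers deal with random fields, which we do not consider.

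The proof given here needs only two textbook facts: the exponential integrability of Gaussian suprema, and the change of variables formula on the line. Let $\xi$ be the value of $X$ at the point of maximal variance. Near this point we rewrite $X(t)\ge u$ as $\xi\ge g(t)$, with a barrier $g$ independent of $\xi$. Off a rare event, $g$ is monotone or convex, so it falls through the level $\xi$ at most once. The rare event is determined by $g$, and hence its contribution is bounded by integrating out $\xi$. All cases of the theorem are handled together.

The ingredients have a history. Regression on the value at the point of maximal variance is a standard way to find the leading term, see \citet{Tal} and \citet{DMW}; \citet{HN} use a similar regression for high minima. That repeated crossings require an unlikely sign of $X''$ is the idea behind Step~3 of \citet{KPP}. Counting crossings by a change of variables is the classical route to the Rice formula, see \citet{AW09}; we integrate over $\xi$ where that route integrates over the level. What we add is the combination, which makes it unnecessary to condition on a crossing.

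Section~\ref{result} states the theorem, extends it to several points of maximum, and returns to the example of Legendre polynomials. The proofs occupy Section~\ref{proofs}. Appendix~\ref{app} concerns the smoothness hypothesis.

\section{Tail of the maximum of a smooth Gaussian process}\label{result}

\subsection{Main result}

Write $\sigma^2(t)=\E X^2(t)$ and $S=\max_{[A,B]}\sigma^2$, and for $\delta>0$ put
\[
\M(\delta)=\bigl\{t\in[A,B]:\ \sigma^2(t)\ge S/(1+\delta)\bigr\}.
\]
Let $N_u^+(M)$ be the number of up-crossings of the level $u$ in a set $M$, that is, of points $t\in M$ with $X(t)=u$ and $X'(t)>0$.

\begin{theorem}\label{thm}
Let $X(t)$, $t\in[A,B]$, be a centred Gaussian process with a.s.\ twice differentiable trajectories, and let $t_0$ be the only point where $\sigma^2(t_0)=S$. If $\sigma'(t_0)=0$, suppose that $\P\{X'(t_0)=0\}<1$ and that
\begin{equation}\tag{R}\label{R}
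X''\text{ is a.s.\ bounded near }t_0,\quad\text{and}\quad t\mapsto\E[X''(t)X(t_0)]\text{ is continuous at }t_0.
\end{equation}
Then for all sufficiently small $\delta>0$ and all $\chi\in(0,\delta)$,
\begin{equation}\label{main}
\P\Bigl\{\max_{t\in[A,B]}|X(t)|\ge u\Bigr\}=\pp(u)+O\bigl(e^{-u^2(1+\chi)/(2S)}\bigr),\qquad u\to\infty,
\end{equation}
where
\begin{enumerate}[(i)]
\item $\pp(u)=2\P\{X(t_0)\ge u\}$, if $t_0\in\{A,B\}$ and $\sigma'(t_0)\ne0$;
\item $\pp(u)=2\P\{X(t_0)\ge u\}+2\E N_u^+(\M(\delta))$, if $t_0=A$ and $\sigma'(t_0)=0$;
\item $\pp(u)=2\E N_u^+(\M(\delta))$, if $t_0\in(A,B]$ and $\sigma'(t_0)=0$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{proofthm}. \end{proof}

\begin{remark}
Condition \eqref{R} holds for every process with $C^2$ trajectories, by (T1) below and dominated convergence. Theorem~1 of \citet{KPP} speaks only of twice differentiable trajectories, but its proof uses both halves of \eqref{R}: it applies the Borell--TIS inequality to $X''$, and it approximates the conditional mean of $X''$ by its value at $t_0$. Some such condition is unavoidable. Proposition~\ref{counter} shows that (ii) and (iii) are false if \eqref{R} is simply omitted.
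\end{remark}

\begin{remark}
\citet{KPP} obtain \eqref{main} for some $\delta$ and some $\chi$; here any $\chi<\delta$ will do once $\delta$ is small. We do not assume that $(X(t),X'(t))$ has a density, nor that $\M(\delta)$ is an interval.
\end{remark}

The theorem extends to finitely many points of maximum. Let $\rho$ be the correlation function of $X$.

\begin{corollary}\label{cor}
Let $X$ be a centred Gaussian process with continuous trajectories whose variance equals $S$ exactly at $t_1,\dots,t_n$, and let $|\rho(t_i,t_j)|<1$ for $i\ne j$. Take disjoint closed intervals $I_i$ that are neighbourhoods of the points $t_i$ in $[A,B]$. If Theorem~\ref{thm} applies on each $I_i$, with main term $\pp_i$, then \eqref{main} holds with $\pp=\pp_1+\dots+\pp_n$ and some $\chi>0$.
\end{corollary}
\begin{proof} See Section~\ref{proofcor}. \end{proof}

\begin{remark}
Corollary~1 of \citet{KPP} has $\rho$ in place of $|\rho|$. The modulus is needed. For independent standard normal $\xi,\eta$, the process $\xi\cos t+\frac12\eta\sin t$ on $[-1,\pi+1]$ satisfies $X(t+\pi)=-X(t)$, and the sum counts one event twice.
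\end{remark}

\subsection{Example}

The statistical results of \citet{KPP} are motivated by the process $\Upsilon(t)=\sum_{j=0}^J\sqrt{j+1/2}\,P_j(t)\xi_j$ on $[-1,1]$, where $J\ge1$, the $P_j$ are the Legendre polynomials and the $\xi_j$ are independent standard normal variables. Its variance reaches $S=(J+1)^2/2$ only at $\pm1$, with non-zero slope, and $|\rho(-1,1)|=1/(J+1)$. Corollary~\ref{cor} and case (i) therefore recover their formula
\[
\P\Bigl\{\max_{[-1,1]}|\Upsilon|\ge u\Bigr\}=4\bigl(1-\Phi(u/\sqrt S)\bigr)+O\bigl(e^{-u^2(1+\chi)/(2S)}\bigr),
\]
where $\Phi$ is the standard normal distribution function.

\section{Proofs}\label{proofs}

We use the following two facts, in which $\varphi$ is the standard normal density.

\begin{itemize}
\item[(T1)] \emph{Let $(V_j)$ be a countable centred Gaussian family with $V=\sup_j|V_j|<\infty$ a.s. Then $v=\sup_j\E V_j^2<\infty$, and $\E e^{\lambda V^2}<\infty$ whenever $2\lambda v<1$.} See \citet{LS} and \citet{MS}; it also follows from Theorem~2.1.1 of \citet{AT}.
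\item[(T2)] \emph{If $g\in C^1[a,b]$, then $\int_\R\#\{t:g(t)=x\}\,\varphi(x)\,dx=\int_a^b\varphi(g(t))\,|g'(t)|\,dt$.} This is the one-dimensional area formula, see \citet[Section~3.3]{EG}.
\end{itemize}
Fact (T1) applies to the supremum of a continuous process. It also applies to the supremum of a bounded derivative, which equals the supremum of the difference quotients at rational points.

\subsection{Proof of Theorem~\ref{thm}}\label{proofthm}

We may take $S=1$ and $t_0=0$. In case (i) we may also take $t_0=A$, by reversing time. Put $k=1$ in case (i), and $k=2$ in cases (ii) and (iii).

\medskip\noindent\textbf{Step 1.} \emph{The barrier.}
Let $\xi=X(0)$ and $r(t)=\E[X(t)\xi]$. By (T1) we may differentiate $k$ times under the expectation near $0$. In particular $r'(0)=\sigma'(0)$, and $r^{(k)}$ is bounded near $0$ and continuous at $0$. Since $\sigma\le1$,
\begin{equation}\label{incr}
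\E(X(t)-\xi)^2\le2(1-r(t)),
\end{equation}
so $r\le1=r(0)$. Moreover $r^{(k)}(0)<0$. This is clear for $k=1$. For $k=2$ we have $r'(0)=0$; dividing \eqref{incr} by $t^2$ and using Fatou's lemma gives $-r''(0)\ge\E X'(0)^2>0$.

Near $0$, define
\[
w=1/r,\qquad Z=wX-\xi,\qquad g=uw-Z.
\]
Then $w\ge1$ and $w^{(k)}(0)=-r^{(k)}(0)>0$. The Gaussian process $Z$ vanishes at $0$ and is uncorrelated with $\xi$, hence independent of it. Also
\begin{equation}\label{barrier}
X(t)-u=r(t)\bigl(\xi-g(t)\bigr).
\end{equation}
Fix $c>0$ and a closed interval $I_0$, a neighbourhood of $0$ in $[A,B]$, on which $r\ge3/4$ and $w^{(k)}\ge c$, and for which
\[
K=\sup_{I_0}\max\bigl(|Z'|,|Z^{(k)}|\bigr)<\infty\quad\text{a.s.}
\]
By (T1), $\E e^{3\alpha K^2}<\infty$ for some $\alpha>0$.

Let $I=[a,b]$ be the smallest interval containing $\M(\delta)$. It shrinks to $\{0\}$ as $\delta\to0$. Take $\delta$ so small that
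\[
I\subset I_0,\qquad b-a\le\alpha c,\qquad\delta\le\min(1,2\alpha c^2),\qquad\text{and $a>A$ in case (iii)}.
\]
Thus $a=0$ in cases (i) and (ii), while $\sigma^2(a)=1/(1+\delta)$ in case (iii). Fix $\chi\in(0,\delta)$, and write $\approx$ for equality up to $O(e^{-u^2(1+\chi)/2})$.

\medskip\noindent\textbf{Step 2.} \emph{An identity on the event $G=\{K<cu\}$.}
On $G$ we have $g^{(k)}\ge cu-K>0$ throughout $I$. So there is a point $m\in I$ with $g'<0$ on $[a,m)$ and $g'>0$ on $(m,b]$, and $m=a$ in case (i). By \eqref{barrier}, the up-crossings are the points where $g=\xi$ and $g'<0$. By independence, $\xi$ a.s.\ differs from $g(a)$ and from $g(m)=\min_Ig$. Hence, a.s.\ on $G$,
\begin{equation}\label{identity}
N_u^+(I)=\I\{g(m)<\xi<g(a)\}=\I\Bigl\{\max_IX\ge u\Bigr\}-\I\{X(a)\ge u\}.
\end{equation}
Off $G$, the first and last expressions in \eqref{identity} both lie between $0$ and $N=\#\{t\in I:X(t)=u\}$; for the last one, use the intermediate value theorem.

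\medskip\noindent\textbf{Step 3.} \emph{The complement of $G$.}
On $I$ we have $g\ge u-(b-a)K\ge u-\alpha cK$. Since $(g-u)^2\ge0$, it follows that on $G^c=\{cu\le K\}$
\[
\varphi(g)\le e^{u^2/2-ug}\le e^{-u^2/2+\alpha K^2},\qquad|g'|\le u\max_I|w'|+K\le CK,
\]
with a non-random $C$ that does not depend on $u$. Now condition on $Z$, which determines $g$ and $G$. By \eqref{barrier} and (T2), $\E[N\mid Z]=\int_I\varphi(g)|g'|\,dt$. Therefore
\begin{equation}\label{bad}
\begin{split}
\E[N\,\I_{G^c}]&\le C(b-a)\,e^{-u^2/2}\,\E\bigl[Ke^{\alpha K^2}\I\{K\ge cu\}\bigr]\\
&\le C(b-a)\,e^{-u^2(1+2\alpha c^2)/2}\,\E\bigl[Ke^{2\alpha K^2}\bigr]\approx0.
\end{split}
\end{equation}
Together with Step 2, this gives
\begin{equation}\label{onesided}
\P\Bigl\{\max_IX\ge u\Bigr\}\approx\P\{X(a)\ge u\}+\E N_u^+(I).
\end{equation}

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}
By (T1) and Markov's inequality, a continuous centred Gaussian process with variance at most $1/(1+\delta)$ reaches $u$ in modulus with probability $\approx0$. Thus $\P(H)\approx0$ for the event $H=\{\sup_{[A,B]\setminus\M(\delta)}|X|\ge u\}$. If $X$ reaches both $u$ and $-u$ on $I$, then $\max_I|X-\xi|\ge u$. This too has probability $\approx0$, because by \eqref{incr} the variance of $X-\xi$ on $I$ is at most $1/2$. By symmetry and \eqref{onesided},
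\[
\P\Bigl\{\max_{[A,B]}|X|\ge u\Bigr\}\approx2\P\Bigl\{\max_IX\ge u\Bigr\}\approx2\P\{X(a)\ge u\}+2\E N_u^+(I).
\]
The first term on the right equals $2\P\{X(t_0)\ge u\}$ in cases (i) and (ii), and is $\approx0$ in case (iii). As for the second term, in case (i) we have $N_u^+(I)=0$ on $G$, so $\E N_u^+(I)\approx0$ by \eqref{bad}. In cases (ii) and (iii) we have $N_u^+(I)\le1$ on $G$, so
\[
0\le N_u^+(I)-N_u^+(\M(\delta))\le\I_H+N\,\I_{G^c},
\]
and $\E N_u^+(I)\approx\E N_u^+(\M(\delta))$. This proves \eqref{main}.\qed

\subsection{Proof of Corollary~\ref{cor}}\label{proofcor}

We argue as \citet{KPP} do, but with both signs. Outside $\bigcup_iI_i$ the variance stays below a constant smaller than $S$. If $|X|$ reaches $u$ on both $I_i$ and $I_j$ with $i\ne j$, then $|X(s)\pm X(t)|/2\ge u$ for some $(s,t)\in I_i\times I_j$ and one of the signs. The variance of $(X(s)\pm X(t))/2$ is smaller than $S$ on this compact set, since equality would force $(s,t)=(t_i,t_j)$ and $|\rho(t_i,t_j)|=1$. By (T1), the exceedance outside $\bigcup_iI_i$ and the double exceedances have probability $O(e^{-u^2(1+\chi)/(2S)})$ for some $\chi>0$. The Bonferroni inequalities and Theorem~\ref{thm} finish the proof.\qed

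\appendix
\section{On the smoothness hypothesis}\label{app}

This appendix is not used in the proof of Theorem~\ref{thm}. It shows that \eqref{R} cannot be omitted.

\begin{proposition}\label{counter}
Let $\xi,\eta$ be independent standard normal variables, and let
\[
X(t)=\xi f(t)+\eta t,\qquad f(t)=1-t^2+3t^4\sin(1/t),\quad f(0)=1,
\]
on $[0,T]$ or on $[-T,T]$, with $T$ small. Then $(X(t),X'(t))$ has a density for every $t$, and all hypotheses of Theorem~\ref{thm} other than \eqref{R} hold. Yet \eqref{main} fails for all $\delta,\chi>0$.
\end{proposition}

\begin{proof}
The function $f$ is twice differentiable, with $f'(t)=-2t+O(t^2)$, $f''(0)=-2$ and
\[
f''(t)=-2-3\sin(1/t)+O(t),\qquad t\ne0.
\]
For small $T$ we have $f>0$ and $f-tf'>0$; the latter gives the density. Also $(\sigma^2)'(t)=-2t+O(t^2)$ has the sign of $-t$. Hence $t_0=0$, $S=1$, $\sigma'(0)=0$, $X'(0)=\eta$, and $\M(\delta)$ is an interval $[a,b]$ with $b>0$. We are in case (ii) on $[0,T]$ and in case (iii) on $[-T,T]$.

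By Sard's lemma, $\xi$ is a.s.\ not a critical value of $(u-\eta t)/f(t)$. So a.s.\ every passage of $X$ from below $u$ to the level $u$ ends in an up-crossing. With $N^+=N_u^+([a,b])$ we get
\[
\P\Bigl\{\max_{[a,b]}X\ge u\Bigr\}\le\P\{X(a)\ge u\}+\E N^+-\P\{N^+\ge2\}.
\]
By (T1), exceedances outside $[a,b]$, and at $a$ in case (iii), are of exponentially smaller order. Thus \eqref{main} would imply
\begin{equation}\label{contra}
\P\{N^+\ge2\}=O\bigl(e^{-u^2(1+\chi')/2}\bigr)\quad\text{for some }\chi'>0.
\end{equation}

Take $s\in(0,b)$ with $\sin(1/s)=-1$, and put $F(t)=f(t)-tf'(s)$. If $s$ is small enough, then $f'(s)^2<\chi'$, $f''(s)>0$ and $F(s)=1+s^2+O(s^3)>1$. Since $F$ has a strict local minimum at $s$, there are points $0<s_1<s<s_2<b$ and a number $\ell$ with
\[
1=F(0)<F(s)<\ell<\min\{F(s_1),F(s_2)\}.
\]
When $(\xi,\eta)/u=(1,-f'(s))/\ell$, the path $X=uF/\ell$ is below $u$ at $0$ and $s$, and above $u$ at $s_1$ and $s_2$. These four strict inequalities persist for $(\xi,\eta)/u$ in a small disc $D$ that does not depend on $u$. As $\ell>1$, we may take $D$ inside $\{x^2+y^2<1+f'(s)^2\}$. Hence
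\[
\P\{N^+\ge2\}\ge\frac{\operatorname{area}(D)}{2\pi}\,u^2e^{-u^2(1+f'(s)^2)/2},
\]
which contradicts \eqref{contra}.
\end{proof}

\end{document}
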